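\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\End}{\mathcal{E}nd}
\DeclareMathOperator{\uc}{uc}
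\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Ulrich bundles of bounded rank on general complete intersections]{Curve sections and the non-existence of Ulrich bundles of bounded rank on general complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of directions in which a variety $X\subset\PP^N$ can move together with an Ulrich bundle, in terms of the rank of the bundle and of a curve section of $X$. We deduce that a general complete intersection of dimension $n\ge2$, codimension $c$ and largest defining degree $D$ has Ulrich complexity at least $\kappa D^{(n-1)/2}$, with $\kappa=\kappa(n,c)>0$ explicit. For given $r$ and $c$, only finitely many families of complete intersections of dimension at least two have an Ulrich bundle of rank at most $r$ on their general member. A similar estimate holds for all arithmetically Cohen--Macaulay bundles.
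\end{abstract}

\maketitle

\section{Introduction}

A vector bundle with very special properties tends to disappear when the underlying variety is deformed. For line bundles this is the subject of Noether--Lefschetz theory. In this paper we measure the same phenomenon for Ulrich bundles of arbitrary rank.

Let $X\subset\PP^N$ be a smooth irreducible variety of dimension $n$. Recall that a nonzero vector bundle $\cE$ on $X$ is \emph{Ulrich} when the twists $\cE(-1),\dots,\cE(-n)$ have no cohomology \cite{es,b2}. The least rank of such a bundle is the \emph{Ulrich complexity} $\uc(X)$ \cite{bes}. It is finite for complete intersections \cite{hub}, and one would like to know how it depends on the dimension and on the degrees.

Lopez and Raychaudhury \cite[Thm.~2]{lr} excluded ranks up to $3$ on non-linear complete intersections of dimension at least $5$, and on very general ones of dimension $4$ of type other than $(2)$ and $(2,2)$. For hypersurfaces, a lower bound linear in $n$ is proved in \cite{lrt}. Lopez and Takahashi \cite{lt} and Dhillon, Ramanathan and Visscher \cite{drv} found divisors of the rank coming from the small primes that divide the degree. All these lower bounds stay bounded when $n$ is fixed and the degrees grow. In rank $2$, large degrees are known to be an obstruction: see \cite{b1}, \cite{krr1,krr2} and \cite[Cor.~1]{lr} for general hypersurfaces, and \cite{br} for general complete intersections.

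We show that they are an obstruction in every rank and every codimension. The argument applies to all arithmetically Cohen--Macaulay (aCM) bundles, so we begin by measuring how far such a bundle is from being Ulrich.

\begin{defi}\label{width}
Let $\cE$ be a nonzero aCM bundle on $X$ and let $a(\cE)$ be the least integer $t$ with $H^0(\cE(t))\ne0$. The \emph{width} of $\cE$ is $w(\cE)=\reg(\cE)-a(\cE)$.

A section $\nu$ of the normal bundle $N_X$ defines a first order deformation $X_\nu\subset\PP^N\times\Spec\C[\epsilon]$. We say that $\cE$ \emph{extends along $\nu$} if it is the restriction of a vector bundle on $X_\nu$.
\end{defi}

The width is non-negative, and it vanishes exactly for the twists of Ulrich bundles. Our first result is the following.

\begin{bthm}\label{main}
Let $X\subset\PP^N$ be a smooth irreducible variety of dimension $n\ge2$ and degree $d$. Let $C\subset X$ be a smooth curve section, with genus $g$ and ideal sheaf $\cJ\subset\cO_X$. Let $\cE$ be an aCM bundle on $X$ of rank $r$ and width $w$, and let $V\subseteq H^0(\cJ^{w+2}\otimes N_X)$ be a subspace such that $\cE$ extends along every $\nu\in V$. Then:
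\begin{itemize}
\item[(i)] $\displaystyle\dim V\le r^2\binom{w+n}{n-1}\bigl(g-1+(w+1)d\bigr)$.
\item[(ii)] If $\cE$ is a simple Ulrich bundle and $\det\cE\cong\cO_X(u)$ for some $u\in\Z$, then
\[
\dim V+h^1(\End_0\cE)\le(r^2-1)\bigl(n(g-1)+(n-1)d\bigr).
\]
\end{itemize}
\end{bthm}

To see what this says in a familiar case, consider hypersurfaces.

\begin{bcor}\label{hyp}
Let $n\ge2$ and $d\ge2$, with $d\ge4$ if $n=2$. If a general hypersurface of degree $d$ in $\PP^{n+1}$ carries an Ulrich bundle of rank $r$, then
\[
\binom{d+n+1}{n+1}-\binom{d+2}{2}-(n-1)\binom{d+1}{2}\le\frac{(r^2-1)\,d\,(nd-n-2)}{2}.
\]
In particular $d\le6r^2-9$ if $n=2$, and $d<6r$ if $n=3$.
\end{bcor}

For $r=2$ this is exactly the inequality used to prove \cite[Cor.~1]{lr}. It gives $d\le15$ for surfaces and $d\le5$ for threefolds, and both values are optimal by \cite{b1}. In any rank, a bound of the same order for hypersurfaces follows from the classical method of counting the entries of a linear presentation matrix, as in \cite{b1}, and we claim no novelty for it.

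In higher codimension that count breaks down. An Ulrich bundle on a complete intersection of $c$ hypersurfaces of degree $D$ is described by matrices of size $rD^c$. These have on the order of $D^{2c}$ entries, while the variety depends on the order of $D^{n+c}$ parameters, so the count gives no growth once $c\ge n$. Theorem \ref{main} replaces the square of the degree by the sectional genus, which is of order $D^{c+1}$. This leads to our second result.

\begin{bthm}\label{ci}
Let $n\ge2$, $c\ge1$ and $2\le d_1\le\dots\le d_c=D$. Let $X\subset\PP^{n+c}$ be a general complete intersection of type $(d_1,\dots,d_c)$. Then:
\begin{itemize}
\item[(i)] $\displaystyle\uc(X)^2\ge\frac{2(n-1)}{c\,(n+c+2)!}\,D^{n-1}$.
\item[(ii)] If $\uc(X)\le r$, then $(n-1)D\le\frac12\,c\,(c+4)!\,r^2$. Hence, for given $r$ and $c$, this happens for only finitely many $(n;d_1,\dots,d_c)$.
\item[(iii)] If $D\ge\sum_{j<c}(d_j-1)$, then, independently of $c$,
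\[
\uc(X)^2\ge\frac1{2nD^2}\binom{\lceil D/2\rceil+n-1}{n+1}.
\]
\item[(iv)] Every aCM bundle on $X$ of rank $r\ge1$ and width $w$ satisfies
\[
r^2\ge\frac{1}{nc\,2^{n+c}(n+c)!}\Bigl(\frac{D}{w+1}\Bigr)^{n-1}.
\]
\end{itemize}
\end{bthm}

Parts (i)--(iii) are simplified forms of a more precise inequality, Lemma \ref{exact}. Part (iv) says that, for fixed $n$ and $c$, the width of an aCM bundle of bounded rank must grow linearly with $D$. The growth rate in (i) also holds for complete intersections of divisors from $|tA|$, with $A$ ample and $t\to\infty$, in any smooth projective variety (Corollary \ref{ambient}).

The proof of Theorem \ref{main} is infinitesimal. The idea that a bundle on a general member must extend in all first order directions is used for rank $2$ in \cite{krr1,krr2,br}. We encode these extensions in a complex of two vector bundles on $X$. A presentation of $\cE$ shows that a small negative twist of this complex has no hypercohomology in degree zero. We then cut by hyperplanes down to $C$, where Riemann--Roch applies. The last step resembles the Zak--L'vovsky bound for extensions of a projective variety \cite{lv}.

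Theorem \ref{ci} does not settle the general problem on ranks. It concerns general complete intersections, and it does not prove the conjecture of Buchweitz, Greuel and Schreyer \cite{bgs}, which predicts a bound exponential in $n$ for all non-split aCM bundles on all smooth hypersurfaces. We also leave open whether the finiteness in (ii) persists when $c$ varies, and whether the exponent in (i) is optimal.

\section{Notation and conventions}

The base field is $\C$.

\begin{notation}
We use the following throughout.
\begin{itemize}
\item $S=\C[x_0,\dots,x_N]$, and $X\subset\PP^N$ is a smooth irreducible variety of dimension $n\ge2$ and degree $d$, with hyperplane class $H$ and normal bundle $N_X$.
\item A \emph{linear section of dimension $k$} is a $k$-dimensional subscheme cut on $X$ by $n-k$ linear forms. For $k=1$ we call it a \emph{curve section}.
\item $\cE$ is \emph{aCM} if $H^i(\cE(t))=0$ for $0<i<n$ and all $t\in\Z$. Its Castelnuovo--Mumford regularity is $\reg(\cE)$.
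\item $\End_0\cE$ is the bundle of traceless endomorphisms, and $\cE$ is \emph{simple} if $H^0(\End_0\cE)=0$.
\item For a closed subscheme $Y\subseteq X$, the symbol $|_Y$ denotes tensor product with $\cO_Y$. Hypercohomology is denoted by $\HH^i$.
\item \emph{General} means in a dense Zariski open subset of the parameter space. \emph{Very general} means outside countably many proper closed subsets.
\end{itemize}
\end{notation}

\section{Generalities on aCM and Ulrich bundles}

We collect some standard facts in the form needed below.

\begin{lemma}\label{acm}
Let $\cE$ be an aCM bundle on $X$ of rank $r$ and width $w$, with $a(\cE)=0$. Let $Y$ be a linear section of dimension $k\ge1$. Then:
\begin{itemize}
\item[(i)] For every finite linear projection $\pi:X\to\PP^n$ we have $\pi_*\cE\cong\bigoplus_{i=1}^{rd}\cO_{\PP^n}(-t_i)$, with $\min t_i=0$ and $\max t_i=w$. In particular $\cE$ is Ulrich if and only if $w=0$.
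\item[(ii)] $H^0(\cE|_Y(t))=0$ for $t<0$. If $k\ge2$, then $H^1(\cE|_Y(t))=0$ for all $t$.
\item[(iii)] The $S$-module $M=\bigoplus_tH^0(\cE(t))$ has a presentation with generators of degree at most $w$ and relations of degree at most $w+1$.
\item[(iv)] $h^0(\End\,\cE)\le r^2d\binom{w+n}{n}$.
\item[(v)] If $\cE$ is Ulrich and $r=\uc(X)$, then $\cE$ is simple.
\end{itemize}
\end{lemma}

\begin{proof}
The bundle $\pi_*\cE$ has no intermediate cohomology, so it splits by Horrocks' theorem. Computing $H^0$ and $H^n$ of its twists gives $a(\cE)=\min t_i$ and $\reg(\cE)=\max t_i$, which proves (i). For (ii), choose $\pi$ so that $Y$ is the preimage of a linear subspace $\PP^k$. Then $\pi_*(\cE|_Y)=\bigoplus\cO_{\PP^k}(-t_i)$.

By (i), the linear forms defining $\pi$ are a regular sequence on $M$, and the quotient $\overline M$ lives in degrees $0,\dots,w$. The graded Betti numbers of $M$ equal those of $\overline M$ over the quotient polynomial ring. By the Koszul complex, its $i$-th syzygies are generated in degrees at most $w+i$. This proves (iii).

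Since $\cE(w)$ is globally generated, (ii) gives $H^0(\End\,\cE|_Y(-w-1))=0$. On a linear section of dimension $0$, every twist of $\End\,\cE$ has $r^2d$ independent sections. Induction on $k$ and $t$, with the restriction sequence of a hyperplane, now gives
\[
h^0(\End\,\cE|_Y(t))\le r^2d\binom{t+w+k}{k}\qquad\text{for }t\ge-w.
\]
The case $k=n$, $t=0$ is (iv).

For (v), let $\varphi$ be an endomorphism of $\cE$. As $\pi_*\cE$ is trivial, $\pi_*\varphi$ is a constant matrix. Let $\lambda$ be an eigenvalue and let $\cE'=\ker(\varphi-\lambda)$. Then $\pi_*\cE'$ is a nonzero trivial bundle. So $\cE'$ is maximal Cohen--Macaulay, hence locally free, and it is Ulrich. By minimality it has rank $r$, and therefore $\varphi=\lambda$.
\end{proof}

The next lemma passes from general members to first order deformations.

\begin{lemma}\label{family}
Let $B$ be a smooth irreducible variety and let $\mathcal X\subset\PP^N\times B$ be a smooth projective family of irreducible varieties $X_b$ of dimension $n\ge2$. Fix $r\ge1$ and $w\ge0$. Let $B_{r,w}$ be the set of $b\in B$ such that $X_b$ carries an aCM bundle of rank $r$ and width $w$. Then:
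\begin{itemize}
\item[(i)] $B_{r,w}$ is constructible.
\item[(ii)] If $B_{r,w}$ is dense, then for general $b$ there is such a bundle on $X_b$ which extends along every element of the image of $T_bB\to H^0(N_{X_b})$.
\end{itemize}
\end{lemma}

\begin{proof}
Twist the bundles so that $a(\cE)=0$. By Lemma \ref{acm}(i) only finitely many Hilbert polynomials $P$ occur, and $\cE$ is a quotient of $\cO_{X_b}(-w)^{\oplus P(w)}$. Consider the union of the corresponding relative Quot schemes, and in it the open subset over which the universal quotient is locally free of rank $r$. This is of finite type over $B$. By Serre vanishing and duality, the bundles it parametrizes have no intermediate cohomology outside a fixed finite range of twists. By semicontinuity, the conditions of being aCM with $a=0$ and regularity $w$ therefore define a locally closed subset $Q$. Its image is $B_{r,w}$, which gives (i).

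If the image is dense, some irreducible component of $Q$, with its reduced structure, dominates $B$. By generic smoothness it has a dense open subset $Q^\circ$ which is smooth over $B$. Let $q\in Q^\circ$ lie over $b$. Every morphism $\Spec\C[\epsilon]\to B$ centered at $b$ lifts to $Q^\circ$ through $q$, and the pull-back of the universal quotient is the required extension.
\end{proof}

\section{Deformations and curve sections}

This section contains the proof of Theorem \ref{main}. We first construct the complex mentioned in the introduction.

Let $\cE$ be a vector bundle of rank $r\ge1$ on $X$, and set
\[
\cR=\bigoplus_{t\in\Z}\cO_X(t),\qquad\cM=\bigoplus_{t\in\Z}\cE(t).
\]
Let $\cA_X$ be the sheaf of $\C$-derivations of $\cR$ of degree $0$. Let $\cA_\cE$ be the sheaf of pairs $(\partial,\nabla)$, where $\partial\in\cA_X$ and $\nabla$ is a $\C$-linear endomorphism of $\cM$ of degree $0$ such that $\nabla(fm)=\partial(f)m+f\nabla(m)$. These are the usual Atiyah bundles of $\cO_X(1)$ and of the pair $(\cO_X(1),\cE)$. There are exact sequences of vector bundles
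\begin{equation}\label{atiyah}
0\to\End\,\cE\to\cA_\cE\to\cA_X\to0,\qquad
0\to\cA_X\to\cO_X(1)^{\oplus(N+1)}\to N_X\to0 .
\end{equation}
The second is the degree $0$ part of the normal sequence of the punctured affine cone over $X$. Its first map is $\partial\mapsto(\partial x_0,\dots,\partial x_N)$. Its second map sends $v=(v_0,\dots,v_N)$ to the normal vector whose value on an equation $f$ of $X$ is
\[
v(f)=\sum_{k=0}^Nv_k\frac{\partial f}{\partial x_k}.
\]
Splicing the two sequences, we obtain a complex
\[
\cK=\bigl[\,\cA_\cE\longrightarrow\cO_X(1)^{\oplus(N+1)}\,\bigr]
\]
placed in degrees $-1$ and $0$.

The sequences \eqref{atiyah} split locally. Hence, for every closed subscheme $Y\subseteq X$ and every $t\in\Z$, the cohomology sheaves of $\cK|_Y(t)$ are $\End\,\cE|_Y(t)$ and $N_X|_Y(t)$. It follows that $\HH^{-1}(\cK|_Y(t))=H^0(\End\,\cE|_Y(t))$ and that there is an exact sequence
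\begin{equation}\label{edge}
0\to H^1(\End\,\cE|_Y(t))\to\HH^0(\cK|_Y(t))\xrightarrow{\ p\ }H^0(N_X|_Y(t)).
\end{equation}

The first lemma is standard deformation theory.

\begin{lemma}\label{lift}
If $\cE$ extends along $\nu\in H^0(N_X)$, then $\nu$ lies in the image of $p:\HH^0(\cK)\to H^0(N_X)$.
\end{lemma}

\begin{proof}
Choose an extension of $\cE$ to $X_\nu$, and let $\cR_\nu$ and $\cM_\nu$ be the corresponding graded sheaves. Since $X$ is smooth, on a sufficiently fine affine cover $\{U_i\}$ there are graded isomorphisms of algebras and modules
\[
\theta_i:(\cR[\epsilon],\cM[\epsilon])|_{U_i}\longrightarrow(\cR_\nu,\cM_\nu)|_{U_i}
\]
which are the identity modulo $\epsilon$. Write
\[
\theta_i^{-1}\theta_j=1+\epsilon(\partial_{ij},\nabla_{ij}),\qquad\theta_i^{-1}(x_k)=x_k+\epsilon v_{i,k}.
\]
The pairs $(\partial_{ij},\nabla_{ij})$ form a \v Cech cocycle with values in $\cA_\cE$, and $v_{i,k}-v_{j,k}=\partial_{ij}x_k$. So these data define a class in $\HH^0(\cK)$. If $f+\epsilon f'$ is a local equation of $X_\nu$, then $v_i(f)+f'=0$ on $X$. Therefore $p$ maps this class to $\pm\nu$, the sign depending only on conventions.
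\end{proof}

The second lemma is where the width enters.

\begin{lemma}\label{vanish}
Assume that $\cE$ is aCM of width $w$, with $a(\cE)=0$. If $Y$ is a linear section of dimension at least $2$, then $\HH^0(\cK|_Y(-w-2))=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{acm}(iii), the module $M$ has homogeneous generators $m_i$, of degrees $a_i$, whose relations are generated by homogeneous relations
\begin{equation}\label{rel}
\sum_iA_{il}m_i=0\qquad(A_{il}\in S)
\end{equation}
of degrees $b_l\le w+1$. Consider the complex, in degrees $-1$ and $0$,
\[
\cL=\Bigl[\,\bigoplus_i\cE(a_i)\longrightarrow\bigoplus_l\cE(b_l)\,\Bigr],\qquad(s_i)_i\longmapsto\Bigl(\sum_iA_{il}s_i\Bigr)_l .
\]
Define $\cO_X$-linear maps from the terms of $\cK$ to those of $\cL$ by
\[
\alpha(\partial,\nabla)=(\nabla m_i)_i,\qquad\beta(v)=\Bigl(-\sum_iv(A_{il})m_i\Bigr)_l .
\]
Applying $\nabla$ to \eqref{rel} shows that $(\alpha,\beta):\cK\to\cL$ is a morphism of complexes. We restrict it to $Y$ and examine the cohomology sheaves.

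In degree $-1$, the presentation \eqref{rel} identifies the cohomology of $\cL|_Y$ with $\mathcal Hom(\cE,\cE|_Y)=\End\,\cE|_Y$, through $\varphi\mapsto(\varphi(m_i))_i$. So $\alpha$ induces an isomorphism there.

We claim that the map induced in degree $0$ is injective. Let $v$ be a local section of $\cO_Y(1)^{\oplus(N+1)}$, and suppose that there are local sections $s_i$ of $\cE|_Y(a_i)$ with
\begin{equation}\label{bdry}
-\sum_iv(A_{il})m_i=\sum_iA_{il}s_i\qquad\text{for all }l.
\end{equation}
Let $f\in S$ be a form vanishing on $X$ and fix an index $j$. Since $fm_j=0$, there are forms $B_l$ such that $\sum_lA_{il}B_l$ equals $f$ for $i=j$ and $0$ for $i\ne j$. Apply the derivation $v$ to these identities, multiply by $m_i$ and sum over $i$. Using \eqref{rel} and \eqref{bdry} we find
\[
v(f)m_j=\sum_lB_l\sum_iv(A_{il})m_i+\sum_lv(B_l)\sum_iA_{il}m_i=-\sum_{i,l}B_lA_{il}s_i=-fs_j=0 .
\]
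The $m_j$ generate $\cE|_Y$, which is locally free of positive rank, so $v(f)=0$. As $f$ was arbitrary, $v$ maps to zero in $N_X|_Y$. This proves the claim.

Comparing \eqref{edge} with the analogous sequence for $\cL$, we conclude that $\HH^0(\cK|_Y(t))$ injects into $\HH^0(\cL|_Y(t))$ for every $t$. The latter group sits in the exact sequence
\[
\bigoplus_lH^0(\cE|_Y(b_l+t))\to\HH^0(\cL|_Y(t))\to\bigoplus_iH^1(\cE|_Y(a_i+t)).
\]
For $t=-w-2$ both outer terms vanish, by Lemma \ref{acm}(ii).
\end{proof}

\begin{remark}\label{trace}
Suppose that we are given an isomorphism $\det\cE\cong\cO_X(u)$. For $(\partial,\nabla)\in\cA_\cE$, the operator induced by $\nabla$ on $\bigwedge^r_\cR\cM\cong\cR(u)$ differs from $\partial$ by multiplication by a function. This defines an $\cO_X$-linear map $\cA_\cE\to\cO_X$ extending the trace on $\End\,\cE$. Its kernel is a complement to $\cO_X\cdot\mathrm{id}$. Hence $\cK=\cK_0\oplus\cO_X[1]$, where $\cK_0$ has cohomology sheaves $\End_0\cE$ and $N_X$. It follows that \eqref{edge}, with $\End_0\cE$ in place of $\End\,\cE$, and Lemmas \ref{lift} and \ref{vanish} hold for $\cK_0$ as well.
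\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
After a twist we may assume that $a(\cE)=0$. For (i) put $\cG=\End\,\cE$. For (ii) put $\cG=\End_0\cE$ and replace $\cK$ by the complex $\cK_0$ of Remark \ref{trace}. Let $\rho$ be the rank of $\cG$.

Let $y_2,\dots,y_n$ be linear forms cutting out $C$ on $X$. For $1\le k\le n$, let $X_k\subseteq X$ be defined by $y_{k+1}=\dots=y_n=0$. Then $X_k$ is a linear section of dimension $k$, with $X_1=C$ and $X_n=X$, and $y_k$ is a non-zero-divisor on $X_k$ for $k\ge2$. Let $\cJ_k$ be the ideal sheaf of $C$ in $X_k$. For $0\le i\le w+2$ define
\[
U(k,i)=\bigl\{\xi\in\HH^0(\cK|_{X_k}(-i))\ :\ p(\xi)\in H^0(\cJ_k^{\,w+2-i}\otimes N_X(-i))\bigr\}
\]
and
\[
e(k,i)=\dim U(k,i)-h^0(\cG|_{X_k}(-i)).
\]

Let $k\ge2$ and $0\le i\le w+1$. We claim that
\begin{equation}\label{rec}
e(k,i)\le e(k-1,i)+e(k,i+1).
\end{equation}
To prove this, consider the exact sequence of complexes
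\[
0\to\cK|_{X_k}(-i-1)\xrightarrow{\ y_k\ }\cK|_{X_k}(-i)\to\cK|_{X_{k-1}}(-i)\to0 .
\]
At a point of $C$, the scheme $X_k$ is smooth and $y_2,\dots,y_k$ give part of a system of local coordinates. Away from $C$, the ideal $\cJ_k$ is trivial. Thus $(\cJ_k^{\,m}:y_k)=\cJ_k^{\,m-1}$ for $m\ge1$. It follows that $U(k,i+1)$ is the full preimage of $U(k,i)$ under multiplication by $y_k$. In particular it contains the kernel of this multiplication. Moreover, restriction maps $U(k,i)$ into $U(k-1,i)$. The hypercohomology sequence therefore gives an exact sequence
\begin{multline*}
0\to H^0(\cG|_{X_k}(-i-1))\to H^0(\cG|_{X_k}(-i))\to H^0(\cG|_{X_{k-1}}(-i))\\
\to U(k,i+1)\to U(k,i)\to U(k-1,i),
\end{multline*}
and \eqref{rec} follows by taking dimensions.

Next we look at the boundary values. Lemma \ref{vanish} gives $e(k,w+2)\le0$ for $k\ge2$. Since $\cJ_1=0$, \eqref{edge} gives $U(1,i)=H^1(\cG|_C(-i))$ for $i\le w+1$. As $\cG|_C$ has degree $0$, Riemann--Roch yields
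\[
e(1,i)=-\chi(\cG|_C(-i))=\rho\,(g-1+id)\qquad(0\le i\le w+1).
\]
Iterating \eqref{rec} in $i$, we get $e(k,i)\le\sum_{l=i}^{w+1}e(k-1,l)$. Iterating in $k$, we get
\[
e(n,0)\le\rho\sum_{l=0}^{w+1}\binom{l+n-2}{n-2}(g-1+ld)=\rho\left[\binom{w+n}{n-1}(g-1)+(n-1)\binom{w+n}{n}d\right].
\]
On the other hand $U(n,0)$ contains $p^{-1}(V)$, which has dimension $\dim V+h^1(\cG)$ by Lemma \ref{lift} and \eqref{edge}. Hence
\begin{equation}\label{master}
\dim V+h^1(\cG)-h^0(\cG)\le\rho\left[\binom{w+n}{n-1}(g-1)+(n-1)\binom{w+n}{n}d\right].
\end{equation}
Part (i) follows from \eqref{master}, Lemma \ref{acm}(iv) and the identity $n\binom{w+n}{n}=(w+1)\binom{w+n}{n-1}$. Part (ii) is the case $w=0$, $\rho=r^2-1$, $h^0(\cG)=0$ of \eqref{master}.
\end{proof}

\begin{remark}
Theorem \ref{main}(ii) cannot be improved in general. A general quintic threefold carries an Ulrich bundle of rank $2$ by \cite{b1}. By Lemmas \ref{acm}(v) and \ref{family}, we can choose it simple and extending in all directions. Then $V=H^0(\cJ^2(5))$ has dimension $126-21-30=75$, while the right-hand side is $3(3\cdot5+2\cdot5)=75$.
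\end{remark}

\section{Application to families of varieties}

Theorem \ref{main} shows that a variety with many deformations, compared with its curve section, has large Ulrich complexity. Here we set $\uc(X)=\infty$ if $X$ has no Ulrich bundle.

\begin{cor}\label{hilb}
Let $B$ be an irreducible locally closed subvariety of the Hilbert scheme of $\PP^N$, parametrizing smooth irreducible varieties of dimension $n\ge2$ and degree $d$. Assume that its general member $X$ carries an Ulrich bundle of rank $r$. If $C$ is a smooth curve section of $X$, of genus $g$, then
\[
\dim B\le h^0(N_X|_C)+(n-1)\,h^0(N_X|_C(-1))+nr^2(g-1+d).
\]
\end{cor}

\begin{proof}
We may assume that $B$ is smooth. By Lemma \ref{family}, some Ulrich bundle of rank $r$ on $X$ extends along all of $T_{[X]}B\subseteq H^0(N_X)$. Put $V=T_{[X]}B\cap H^0(\cJ^2\otimes N_X)$. Since $\cJ/\cJ^2\cong\cO_C(-1)^{\oplus(n-1)}$, the codimension of $V$ in $T_{[X]}B$ is at most $h^0(N_X|_C)+(n-1)h^0(N_X|_C(-1))$. Now apply Theorem \ref{main}(i) with $w=0$.
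\end{proof}

The same reasoning applies to complete intersections in an arbitrary ambient variety.

\begin{cor}\label{ambient}
Let $n\ge2$ and $c\ge1$. Let $Z\subseteq\PP^N$ be a smooth irreducible variety of dimension $n+c$, let $A$ be an ample divisor on $Z$, and let $\kappa>0$ satisfy
\[
\kappa^2<\frac{2A^{n+c}}{n\,(n+c)!\,A^{c+1}H^{n-1}}.
\]
Then, for $t\gg0$, the intersection $X\subset\PP^N$ of $c$ general divisors in $|tA|$ has $\uc(X)>\kappa\,t^{(n-1)/2}$.
\end{cor}

\begin{proof}
Let $t$ be large, and let $B\subset H^0(\cO_Z(tA))^{\oplus c}$ be the open set of tuples with smooth irreducible zero scheme of dimension $n$. By Lemma \ref{family}(i), it is enough to show that $B_{r,0}$ is not dense when $r\le\kappa t^{(n-1)/2}$. Suppose that it is dense, and take $X=X_b$ and $\cE$ as in Lemma \ref{family}(ii).

The Koszul complex and Kodaira vanishing show that the sections of $\cO_Z(tA)$ vanishing on $X$ are spanned by the $c$ equations of $X$. So the image of $T_bB$ in $H^0(\cO_X(tA))^{\oplus c}\subseteq H^0(N_X)$ has dimension
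\[
c\bigl(h^0(\cO_Z(tA))-c\bigr)=\frac{cA^{n+c}}{(n+c)!}\,t^{n+c}+O(t^{n+c-1}).
\]
A smooth curve section $C$ has class $t^cA^cH^{n-1}$. Vanishing to order $2$ along $C$ imposes at most $cn(tA\cdot C+1)=O(t^{c+1})$ conditions on this image. By adjunction, $g-1+d=\frac c2A^{c+1}H^{n-1}t^{c+1}+O(t^c)$. Since $n\ge2$, Theorem \ref{main}(i) gives
\[
\frac{cA^{n+c}}{(n+c)!}\,t^{n+c}+O(t^{n+c-1})\le nr^2\Bigl(\frac c2A^{c+1}H^{n-1}t^{c+1}+O(t^c)\Bigr).
\]
For $t\gg0$ this contradicts $r\le\kappa t^{(n-1)/2}$.
\end{proof}

\section{Complete intersections}

We now make the estimates explicit in projective space. Fix $n\ge2$, $c\ge1$ and $2\le d_1\le\dots\le d_c=D$, and put
\[
N=n+c,\qquad d=\prod_{j=1}^cd_j,\qquad\sigma=\sum_{j=1}^c(d_j-1).
\]
Let $B\subset\bigoplus_jS_{d_j}$ be the open set of tuples defining a smooth complete intersection $X\subset\PP^N$ of dimension $n$. By adjunction, a smooth curve section has
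\begin{equation}\label{genus}
g-1=\frac{d(\sigma-2)}2 .
\end{equation}
Define integers $h(t)$ and $L_m(t)$ by
\begin{equation}\label{L}
\sum_th(t)z^t=\frac{\prod_{j=1}^c(1-z^{d_j})}{(1-z)^{c+2}},\qquad L_m(t)=\sum_{i=m}^{t}\binom{i+n-2}{n-2}h(t-i).
\end{equation}

Every $X$ carries an Ulrich bundle by \cite{hub}, so $B$ is the union of the constructible sets $B_{r,0}$. As $\C$ is uncountable, one of them is dense. The least $r$ for which $B_{r,0}$ is dense is then the value of $\uc(X)$ for general $X$.

\begin{lemma}\label{exact}
With the above notation:
\begin{itemize}
\item[(i)] If $B_{r,w}$ is dense, then
\[
\sum_{j=1}^cL_{w+2}(d_j)\le r^2d\binom{w+n}{n-1}\Bigl(\frac\sigma2+w\Bigr).
\]
\item[(ii)] If $n=2$, assume that the type is not $(2)$, $(3)$ or $(2,2)$. Then a general $X$ satisfies
\[
\sum_{j=1}^cL_2(d_j)\le\bigl(\uc(X)^2-1\bigr)\frac{d\,(n\sigma-2)}2 .
\]
\end{itemize}
\end{lemma}

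\begin{proof}
Let $R$ be the homogeneous coordinate ring of $X=X_b$. The map $T_bB\to H^0(N_X)=\bigoplus_jR_{d_j}$ is surjective. So, if $B_{r,w}$ is dense, Lemma \ref{family} gives on a general $X$ an aCM bundle $\cE$ of rank $r$ and width $w$ which extends along every section of $N_X$.

Let $I=(y_2,\dots,y_n)\subset R$ be the ideal of a smooth curve section. The $y_k$ form a regular sequence. Hence $R/I$ has Hilbert function $h$, and $I^i/I^{i+1}$ is a free $R/I$-module with $\binom{i+n-2}{n-2}$ generators of degree $i$. It follows that $\dim(I^m)_t=L_m(t)$. We apply Theorem \ref{main} to
\[
V=\bigoplus_j(I^{w+2})_{d_j}\subseteq H^0(\cJ^{w+2}\otimes N_X).
\]
Part (i) then follows from Theorem \ref{main}(i) and \eqref{genus}.

For (ii), take $w=0$ and let $r$ be the general value of $\uc$. The inequality involves only this number, so we may take $X$ very general. Then $\Pic(X)=\Z H$. This is the Lefschetz theorem for $n\ge3$, and the Noether--Lefschetz theorem for $n=2$ and the allowed types (see \cite{sp}). Thus $\det\cE\cong\cO_X(u)$ for some $u$. After a twist $\cE$ is Ulrich, and it is simple by Lemma \ref{acm}(v). We conclude by Theorem \ref{main}(ii), because \eqref{genus} gives $n(g-1)+(n-1)d=d(n\sigma-2)/2$.
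\end{proof}

\begin{proof}[Proof of Corollary \ref{hyp}]
Here $c=1$ and $\sigma=d-1$. The number $L_2(d)$ counts the monomials of degree $d$ in $n+2$ variables having degree at least $2$ in a given set of $n-1$ of them. So it equals the left-hand side of the stated inequality, which follows from Lemma \ref{exact}(ii) since $\uc(X)\le r$.

For $n=2$ the inequality reads $d^2-1\le6(r^2-1)(d-2)$. Hence $d+2<6(r^2-1)$, that is, $d\le6r^2-9$. For $n=3$ it reads $(d^2-1)(d+10)\le12(r^2-1)(3d-5)$. The left side is at least $d^3$ and the right side is less than $36r^2d$, so $d<6r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ci}]
We first prove (i)--(iii). For surfaces of type $(2)$, $(3)$ or $(2,2)$ they follow from $\uc(X)\ge1$, so we exclude these cases. Keeping only the term $j=c$ in Lemma \ref{exact}(ii), we have
\begin{equation}\label{basic}
\uc(X)^2\ge\frac{2L_2(D)}{dn\sigma}.
\end{equation}
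Since $\sigma\le cD$, Lemma \ref{count}(2) turns this into
\[
\uc(X)^2\ge\frac{2(n-1)}{c\,D^{c+2}(D-1)}\binom{D+n+c}{n+c+2}.
\]
For $2\le k\le n$ we have
\[
\binom{D+n+c}{n+c+2}\ge\binom{D+k+c}{k+c+2}\ge\frac{(D-1)D^{k+c+1}}{(k+c+2)!},
\]
and therefore
\[
\uc(X)^2\ge\frac{2(n-1)}{c\,(k+c+2)!}\,D^{k-1}.
\]
The case $k=n$ is (i), and the case $k=2$ gives (ii). Under the hypothesis of (iii) we have $\sigma\le2D$, so (iii) follows from \eqref{basic} and Lemma \ref{count}(3).

Finally we prove (iv). Only finitely many pairs $(r,w)$ violate the inequality in (iv). By Lemma \ref{family}(i), it is thus enough to prove the inequality whenever $B_{r,w}$ is dense. If $w+1>D/2$, its right-hand side is less than $1$ and there is nothing to show. If $w+1\le D/2$, then $w+2\le D$, and Lemma \ref{count}(1) gives
\[
L_{w+2}(D)\ge\frac d{D^c}\cdot\frac{(D-w-1)^N}{N!}\ge\frac{d\,D^n}{2^NN!}.
\]
Moreover $\frac\sigma2+w\le cD$ and
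\[
\binom{w+n}{n-1}=\prod_{k=1}^{n-1}\frac{w+1+k}{k}\le n(w+1)^{n-1}.
\]
Lemma \ref{exact}(i) now gives
\[
\frac{d\,D^n}{2^NN!}\le r^2d\,n(w+1)^{n-1}cD,
\]
which is the inequality in (iv).
\end{proof}

\appendix
\section{Counting monomials}

We prove here the estimates used above for the numbers $L_m(D)$ defined in \eqref{L}. The notation is that of the previous section.

\begin{lemma}\label{count}
The following hold:
\begin{itemize}
\item[(1)] $\displaystyle L_m(D)\ge\frac d{D^c}\binom{D-m+N}{N}$ for $2\le m\le D$.
\item[(2)] $\displaystyle L_2(D)\ge\frac d{D^c}\cdot\frac{n(n-1)}{D(D-1)}\binom{D+N}{N+2}$.
\item[(3)] If $D\ge\sum_{j<c}(d_j-1)$, then $\displaystyle L_2(D)\ge\frac d{2D}\binom{\lceil D/2\rceil+n-1}{n+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $t<D$, the number $h(t)$ is the coefficient of $z^t$ in
\[
(1-z)^{-3}\prod_{j<c}(1+z+\dots+z^{d_j-1}).
\]
For $a\in\Z_{\ge0}^{c-1}$ put $|a|=\sum a_j$. Let $F(a)$ be the number of monomials of degree $D-|a|$ in variables $z_1,z_2,z_3,y_2,\dots,y_n$ whose degree in the $y$'s is at least $m$. Then
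\[
L_m(D)=\sum_{a\in\Pi}F(a),\qquad\text{where }\ \Pi=\prod_{j<c}\{0,\dots,d_j-1\}.
\]
Multiplication by $z_1$ shows that $F$ is non-increasing in each $a_j$. Also $F(a)=0$ if some $a_j\ge D$. So, when the other coordinates are fixed, the sum of $F$ over $a_j<d_j$ is at least $d_j/D$ times its sum over all $a_j\ge0$. Applying this to each coordinate in turn, we get
\[
L_m(D)\ge\frac d{D^c}\,M_m,
\]
where $M_m$ is the number of monomials of degree $D$ in $N+1$ variables, $n-1$ of which are the $y$'s, whose degree in the $y$'s is at least $m$.

Counting only the multiples of $y_2^m$ gives $M_m\ge\binom{D-m+N}{N}$, which proves (1).

For (2), give weight $\binom i2$ to a monomial of degree $i$ in the $y$'s. Since
\[
\sum_{i\ge0}\binom i2\binom{i+n-2}{n-2}z^i=\binom n2\frac{z^2}{(1-z)^{n+1}},
\]
the total weight of the monomials of degree $D$ in $N+1$ variables is $\binom n2\binom{D+N}{N+2}$. Only the monomials counted by $M_2$ have nonzero weight, and each has weight at most $\binom D2$. This proves (2).

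For (3), take $m=2$. The box $\Pi$ has $d/D$ elements and is preserved by $a_j\mapsto d_j-1-a_j$. So at least half of its elements satisfy $|a|\le\frac12\sum_{j<c}(d_j-1)\le\frac D2$. For these, counting the multiples of $y_2^2$ gives
\[
F(a)\ge\binom{D-|a|+n-1}{n+1}\ge\binom{\lceil D/2\rceil+n-1}{n+1}.\qedhere
\]
\end{proof}

\end{document}
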